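\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\GMF}{\Gamma_{\mathrm{MF}}}
\newcommand{\one}{\mathbf{1}}

\title{Stability of the Polarized Phase of Long-Range Transverse-Field Ising
Antiferromagnets on the Triangular Lattice for All Decay Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ion crystals realize transverse-field Ising antiferromagnets with couplings
$r^{-\alpha}$ that are not summable for $\alpha\le2$. We prove that the
$x$-polarized phase on the triangular lattice survives for every $\alpha>0$,
without any rescaling of the couplings. The spectral gap is at least
$2(\Gamma-\Gamma_*)$, where $\Gamma_*(\alpha)$ is explicit and less than $3.68$
times the mean-field critical field. The bound holds for crystals of any size and
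shape and in arbitrary longitudinal fields. Above $\Gamma_*$ the structure factor
and the susceptibility are bounded at all wavevectors, which excludes clock and
stripe order. The proof is a maximum principle for the ground state wave function.
It gives a gap criterion for general Ising couplings that involves only the lowest
eigenvalue of one $N\times N$ matrix.
\end{abstract}

\section{Introduction}

Two-dimensional ion crystals combine geometric frustration with interactions of
adjustable range \cite{Britton}. They are modelled by
\begin{equation}
 \hat H=\sum_{i<j}J_{ij}\hat\sigma^z_i\hat\sigma^z_j
 -\Gamma\sum_i\hat\sigma^x_i-\sum_i h_i\hat\sigma^z_i ,
 \label{eq:H}
\end{equation}
with Pauli matrices on the $N$ sites of a finite subset $\Lambda$ of the triangular
lattice. For the antiferromagnet (AFM), $J_{ij}=|{\bf r}_i-{\bf r}_j|^{-\alpha}$,
and the experimental range is $0\le\alpha\le3$. The lattice constant and the nearest
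neighbour coupling are set to one.

Humeniuk \cite{Humeniuk} studied this model at $h_i=0$ by quantum Monte Carlo (QMC)
on up to 301 spins. He found a transition from the $x$-polarized phase to a clock
ordered phase at $\Gamma_c=1.05\pm0.05$ for $\alpha=3$ and at $\Gamma_c\approx0.8$
for $\alpha=2$. His semiquantitative phase diagram joins these points to the limits
$\alpha=0$ and $\alpha=\infty$. Later work found stripes at small field
\cite{Saadatmand,Koziol23} and asked whether the clock phase persists at small
$\alpha$ \cite{Saadatmand,Koziol24}. The high-field series of Ref.~\cite{Fey} gave
the phase boundary for $\alpha\ge2.5$, and the recent series method of
Ref.~\cite{Duft} assumes absolutely summable couplings.

\emph{Long-range interactions:}
For $\alpha\le2$ the sum $\sum_j|J_{ij}|$ and the norm of the matrix $J$ both diverge
with $N$. The Ising term is then not a small perturbation at any field, and it is
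not clear that a polarized phase survives as $N\to\infty$. Theorems on the stability
of gaps require at least summability \cite{Yarotsky,MZ,LapaLevin}. Without it,
couplings of ferromagnetic sign destabilize the paramagnet however weak they are
\cite{LapaLevin}. Gap bounds of Lee--Yang type \cite{Rayudu,Bravyi} do not depend on
the coupling strength, but their class of Hamiltonians does not contain the
frustrated model \eqref{eq:H}. To our knowledge no size-independent gap has been
proved for this model at any $\alpha\le2$.

\emph{Main result:}
The mean-field critical field of Ref.~\cite{Humeniuk} is
\begin{equation}
 \GMF(\alpha)=3\,(1-3^{1-\alpha/2})\,\zeta(\tfrac\alpha2)\,L_{-3}(\tfrac\alpha2),
 \label{eq:MF}
\end{equation}
where $L_{-3}(s)=1-2^{-s}+4^{-s}-5^{-s}+\cdots$ and all functions are continued
analytically. Let $\Delta$ be the difference between the two lowest eigenvalues of
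$\hat H$, counted with multiplicity.

\begin{theorem}\label{thm:main}
Define
\begin{equation}
 \Gamma_*(\alpha)=
 \begin{cases}
 \min\Big\{\frac{3\sqrt6}{2}\,\GMF(\alpha),\ \sqrt2/\GMF(-\alpha)\Big\}, & 0<\alpha<2,\\[4pt]
 \frac{3\sqrt6}{2}\,\GMF(\alpha), & \alpha\ge2 .
 \end{cases}
 \label{eq:line}
\end{equation}
For every $\alpha>0$, every finite subset $\Lambda$ of the triangular lattice, all
real $h_i$ and all $\Gamma>\Gamma_*(\alpha)$, the AFM satisfies
\[
 \Delta\ge2\,\big(\Gamma-\Gamma_*(\alpha)\big).
\]
Moreover $\Gamma_*(\alpha)<11.03$ for all $\alpha$, and $\Gamma_*(\alpha)\to\sqrt2$ as
$\alpha\to0$.
\end{theorem}

This establishes the high-field region of the phase diagram for all decay powers
and all system sizes. It confines the transition to $\Gamma\le\Gamma_*$ but does
not locate it.

\emph{Related methods:}
Deriving a gap from concavity of the ground state is a classical strategy for
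Schr\"odinger operators \cite{BL,AC}, with a recent analogue for discrete
one-dimensional Hamiltonians \cite{Braida}. We use a matrix maximum principle in the
manner of Hamilton \cite{Hamilton} and a Bochner identity of the type developed in
Ref.~\cite{BCDP}. In classical gases such an identity can exploit positive
definiteness of the repulsion \cite{KKO}. Matrices with a single positive eigenvalue
also underlie the theory of Lorentzian polynomials \cite{BH}. The new step is a
weighted concavity condition on sets of parallel spins which is preserved in
imaginary time.

Section 2 collects the lattice sums. Section 3 proves a gap criterion for general
couplings, and Section 4 applies it to the triangular lattice. Section 5 concludes.
Two calculations are given in the Appendix.

\section{Mean field theory}

Put $\beta=\alpha/2$ and $d\nu(t)=t^{\beta-1}dt/\Gamma_{\rm E}(\beta)$, where
$\Gamma_{\rm E}$ is Euler's function. Then $r^{-\alpha}=\int_0^\infty e^{-tr^2}d\nu(t)$.
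A single Gaussian has the lattice Fourier transform
\[
 \theta_t({\bf q})=\sum_{\bf r}e^{-t r^2}\cos({\bf q}\cdot{\bf r}).
\]
We use two published facts about the zone corner ${\bf Q}=(4\pi/3,0)$. For every
$t>0$, $\theta_t$ attains its minimum at ${\bf Q}$ \cite{Baernstein}. With $u=e^{-t}$,
the minimum is \cite{BBG}
\[
 \theta_t({\bf Q})=\prod_{n\ge1}\frac{(1-u^n)^3}{1-u^{3n}} .
\]

Let $\ell(t)=1-\theta_t({\bf Q})$. Let $E_t$ be the matrix on $\Lambda$ with zero
diagonal and off-diagonal entries $e^{-t|{\bf r}_i-{\bf r}_j|^2}$. Writing
$A\succeq B$ when $A-B$ is positive semidefinite, Parseval's identity gives
\begin{equation}
 E_t\succeq-\ell(t)\,I .
 \label{eq:Et}
\end{equation}
We also have
\begin{equation}
 0<3u-3u^2+u^4\le\ell(t)\le\min\{1,3u\}.
 \label{eq:ell}
\end{equation}
Indeed, all factors of the product lie in $(0,1)$. Keeping only the first gives
$\ell\ge3u/(1+u+u^2)\ge3u-3u^2+u^4$. For $u\le1/3$, Jacobi's identity gives
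$\theta_t({\bf Q})\ge\prod_n(1-u^n)^3=1-3u+5u^3-7u^6+\cdots\ge1-3u$.

The mean-field line is
\begin{equation}
 \GMF(\alpha)=\int_0^\infty\ell(t)\,d\nu(t).
 \label{eq:MFint}
\end{equation}
For $\alpha>2$ both sides equal $-\sum_{{\bf r}\ne0}r^{-\alpha}\cos({\bf Q}\cdot{\bf r})$,
and both are analytic for $\alpha>0$. Thus the Fourier transform of the couplings,
$\tilde J({\bf q})=\int(\theta_t({\bf q})-1)\,d\nu(t)$, has its minimum $-\GMF$ at
${\bf Q}$ for every $\alpha>0$ (cf.\ Ref.~\cite{BK}). From \eqref{eq:ell},
\begin{equation}
 3-3\cdot2^{-\beta}+4^{-\beta}\le\GMF(\alpha)\le3 .
 \label{eq:MFbounds}
\end{equation}

By Poisson summation, $\theta_t({\bf Q})$ vanishes faster than any power as $t\to0$.
Splitting \eqref{eq:MFint} at $t=1$ and continuing to negative arguments gives
\begin{equation}
 \GMF(-\alpha)=\frac{\beta}{\Gamma_{\rm E}(1-\beta)}
 \int_0^\infty\theta_t({\bf Q})\,t^{-\beta-1}dt>0,\qquad 0<\alpha<2 .
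 \label{eq:MFneg}
\end{equation}
Finally $\GMF(0)=1$, since $\zeta(0)=-\frac12$ and $L_{-3}(0)=\frac13$. Together with
\eqref{eq:MFbounds}, this proves the last sentence of Theorem~\ref{thm:main}.

\section{The Method}

In this section the real symmetric couplings $J_{ij}$ and the fields $h_i$ are
arbitrary, and no lattice is assumed.

\begin{theorem}\label{thm:general}
Let $a>0$ and $0<\kappa<1$. Suppose that $1+aJ_{ij}>0$ for $i\ne j$ and that the matrix
\begin{equation}
 K_{ii}=\kappa,\qquad K_{ij}=\frac{aJ_{ij}}{1+aJ_{ij}}\quad(i\ne j)
 \label{eq:K}
\end{equation}
is positive semidefinite. Then
\[
 \Delta\ge2(\Gamma-\Gamma_0)\quad\text{for all}\quad
 \Gamma>\Gamma_0:=\frac{\sqrt{2\kappa}}{a(1-\kappa)} .
\]
\end{theorem}

The largest eigenvalue of $K$ is unrestricted. This is what allows non-summable
repulsion. The proof occupies the rest of the section.

\emph{Pair ratios:}
Let $\sigma^i$ denote the configuration $\sigma\in\{\pm1\}^N$ with spin $i$ reversed,
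and $\sigma^{ij}=(\sigma^i)^j$. For a positive function $\psi(\sigma)$ define
\[
 p_i(\sigma)=\frac{\psi(\sigma^i)}{\psi(\sigma)},\qquad
 m_{ij}(\sigma)=\frac{\psi(\sigma)\,\psi(\sigma^{ij})}{\psi(\sigma^i)\,\psi(\sigma^j)}
 \quad(i\ne j),\qquad m_{ii}=0,
\]
and $b_{ij}=1-m_{ij}$. For a product state, $b$ is the identity matrix. We call
$\{i:\sigma_i=+1\}$ and $\{i:\sigma_i=-1\}$ the two \emph{classes} of $\sigma$. The
restriction of a matrix $A$ to a class $U$ is written $A_U$.

\emph{The weight:}
Let $\one$ be the vector of ones, and put
\[
 \lambda=\Gamma_0/\Gamma,\qquad \delta=(1-\kappa)(1-\lambda)>0,\qquad
 G=K+\delta I,\qquad c=\one\one^T-G .
\]
The diagonal entries of $c$ equal $c_0=(1-\kappa)\lambda>0$. The definitions imply
\begin{equation}
 \Gamma c_0=\frac{\sqrt{2\kappa}}{a},\qquad
 J_{ij}c_{ij}=\frac{K_{ij}}{a}\quad(i\ne j).
 \label{eq:cid}
\end{equation}

\begin{lemma}\label{lem:CS}
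For every real vector $y$ and every site $i$:
\begin{enumerate}
\item[(a)] if $(cy)_i=0$, then $-y^Tcy\ge c_0\big[(Ky)_i^2/\kappa+\delta y_i^2\big]$;
\item[(b)] in general, $y^Tcy\le(cy)_i^2/c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(cy)_i=0$, then $\one^Ty=(Gy)_i$. The Cauchy--Schwarz inequality for $G$ gives
$(\one^Ty)^2\le(1-c_0)\,y^TGy$, so $-y^Tcy\ge c_0\,y^TGy$. The same inequality for $K$
gives $y^TKy\ge(Ky)_i^2/\kappa$, and (a) follows.

For (b), subtract $(cy)_i/c_0$ from the $i$-th entry of $y$. The resulting vector $y'$
has $(cy')_i=0$. By (a), $y^Tcy-(cy)_i^2/c_0=y'^Tcy'\le0$.
\end{proof}

\emph{Maximum principle:}
Start from the constant function $\psi_0=1$ and let $\psi_\tau=e^{-\tau\hat H}\psi_0$,
which is positive. We follow the matrices $M_{jl}(\sigma)=c_{jl}\,b_{jl}(\sigma)$.
Appendix 6.1 shows that, for $j,l$ in the same class of $\sigma$,
\begin{equation}
\begin{split}
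 \partial_\tau M_{jl}={}&\frac4aK_{jl}m_{jl}
 +\Gamma\sum_ip_i\Big[m_{ij}m_{il}M_{jl}(\sigma^i)-c_{jl}b_{ij}b_{il}
 -M_{jl}(1-b_{ij}-b_{il})\Big]\\
 &-\Gamma M_{jl}\Big(\frac1{p_j}+\frac1{p_l}\Big)+\frac{2\Gamma c_0}{p_j}\,\delta_{jl}.
\end{split}
\label{eq:flow}
\end{equation}
Quantities without an argument are evaluated at $\sigma$. The fields $h_i$ have
dropped out.

\begin{lemma}\label{lem:max}
For all $\tau\ge0$, all $\sigma$ and each nonempty class $U$ of $\sigma$, the matrix
$M_U(\sigma)$ is positive definite.
\end{lemma}

\begin{proof}
At $\tau=0$ we have $M=c_0I$. There are finitely many pairs $(\sigma,U)$, so if the
claim fails there is a first time $\tau_0>0$ at which it does. At that time all the
matrices are positive semidefinite. For some $(\sigma,U)$ there is a real vector
$v\ne0$, supported in $U$, with
\begin{equation}
 (Mv)_j=0\quad\text{for all }j\in U.
 \label{eq:null}
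\end{equation}
Since $v^TMv>0$ at earlier times, $v^T(\partial_\tau M)v\le0$ at $\tau_0$. We show that
this derivative is in fact positive.

For each site $i$ define two vectors and a number by
\[
 y^i_j=b_{ij}v_j,\qquad z^i_j=m_{ij}v_j,\qquad x_i=(Ky^i)_i .
\]
Multiply \eqref{eq:flow} by $v_jv_l$ and sum over $j,l\in U$. By \eqref{eq:null}, every
term in which $M_{jl}(\sigma)$ multiplies a function of $j$ alone or of $l$ alone
vanishes. There remains
\begin{equation}
 v^T(\partial_\tau M)v=\frac4a\Big(v^TKv-\sum_{i\in U}v_ix_i\Big)
 +\Gamma\sum_ip_iY_i+2\Gamma c_0\sum_{i\in U}\frac{v_i^2}{p_i},
 \label{eq:contracted}
\end{equation}
where $Y_i=(z^i)^TM(\sigma^i)z^i-(y^i)^Tc\,y^i$.

Suppose first that $i\notin U$. Then $U\cup\{i\}$ is a class of $\sigma^i$, so
$M(\sigma^i)$ is positive semidefinite on it. Since $m_{ij}(\sigma^i)=1/m_{ij}(\sigma)$
for $j\ne i$,
\[
 \big(M(\sigma^i)z^i\big)_i=\sum_{j\in U}c_{ij}(m_{ij}-1)v_j=-(cy^i)_i .
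\]
The Cauchy--Schwarz inequality gives $(z^i)^TM(\sigma^i)z^i\ge(cy^i)_i^2/c_0$. By
Lemma~\ref{lem:CS}(b), $Y_i\ge0$.

Now let $i\in U$. Because $m_{ii}=0$, the vector $z^i$ is supported in
$U\setminus\{i\}$, which is a class of $\sigma^i$. The first term of $Y_i$ is therefore
nonnegative. Moreover $(cy^i)_i=(Mv)_i=0$ and $y^i_i=v_i$. By Lemma~\ref{lem:CS}(a),
$Y_i\ge c_0(x_i^2/\kappa+\delta v_i^2)$.

Insert these bounds into \eqref{eq:contracted}, and use $v^TKv\ge0$ and \eqref{eq:cid}:
\[
 v^T(\partial_\tau M)v\ge\sum_{i\in U}\left[\frac{\sqrt{2\kappa}}{a}
 \Big(\frac{p_ix_i^2}{\kappa}+\frac{2v_i^2}{p_i}\Big)-\frac4a\,v_ix_i\right]
 +\Gamma c_0\delta\sum_{i\in U}p_iv_i^2 .
\]
Each square bracket is nonnegative, because
$p_ix_i^2/\kappa+2v_i^2/p_i\ge2\sqrt{2/\kappa}\,|v_ix_i|$. The last sum is strictly
positive. This is the required contradiction.
\end{proof}

\emph{Ground state:}
By the Perron--Frobenius theorem, $\psi_\tau/\|\psi_\tau\|$ converges to the unique,
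strictly positive ground state, which we now call $\psi$. The ratios $m_{ij}$ do not
depend on normalization, so $M_U\succeq0$ holds for $\psi$.

Since $K\succeq0$, we have $|K_{ij}|\le\kappa<1$. The matrix
$T_{ij}=1/(1-K_{ij})=\sum_{n\ge0}(K_{ij})^n$ is then positive semidefinite by Schur's
product theorem. Also $T_{ij}c_{ij}=1$ for $i\ne j$, and $T_{ii}c_0=\lambda$. With
$\circ$ denoting the entrywise product, a second use of Schur's theorem yields
\begin{equation}
 b_U=(T\circ M)_U+(1-\lambda)I\succeq(1-\lambda)I .
 \label{eq:bU}
\end{equation}

\emph{From the ground state to the gap:}
Write a real first excited state as $F\psi$, and let $E_0$ be the ground state energy.
Put $\nabla_iF=F(\sigma^i)-F(\sigma)$ and $w_i(\sigma)=\psi(\sigma^i)\nabla_iF$. Then
$(\hat H-E_0)F\psi=-\Gamma\sum_iw_i$, and
\begin{equation}
 \mathcal E(F):=\langle F\psi|\hat H-E_0|F\psi\rangle
 =\frac\Gamma2\sum_{\sigma,i}\psi(\sigma)\psi(\sigma^i)(\nabla_iF)^2 .
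 \label{eq:Dirichlet}
\end{equation}
The eigenvalue equation gives
\begin{equation}
 \Delta\,\mathcal E(F)=\|(\hat H-E_0)F\psi\|^2=\Gamma^2\sum_\sigma\sum_{i,j}w_iw_j .
 \label{eq:square}
\end{equation}

Fix $i\ne j$ and all other spins, and label the four configurations by
$(\sigma_i,\sigma_j)$. Let $P=\psi_{++}\psi_{--}$. At the two antiparallel
configurations, $w_iw_j=P\,\nabla_iF\,\nabla_jF$. At the two parallel ones,
$(1-b_{ij})w_iw_j=P\,\nabla_iF\,\nabla_jF$. Summing over the four configurations,
\[
 \sum w_iw_j-\sum_{\sigma_i=\sigma_j}b_{ij}w_iw_j
 =P\,(F_{++}+F_{--}-F_{+-}-F_{-+})^2\ge0 .
\]
Since $b_{ii}=1$, it follows from this and \eqref{eq:bU} that
\[
 \sum_\sigma\sum_{i,j}w_iw_j\ge\sum_\sigma\sum_Uw_U^Tb_Uw_U
 \ge(1-\lambda)\sum_{\sigma,i}w_i^2 .
\]
Pairing $\sigma$ with $\sigma^i$ and using
$\psi(\sigma)^2+\psi(\sigma^i)^2\ge2\psi(\sigma)\psi(\sigma^i)$ shows that
$\sum_{\sigma,i}w_i^2\ge2\mathcal E(F)/\Gamma$. As $\mathcal E(F)>0$,
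Eq.~\eqref{eq:square} gives $\Delta\ge2\Gamma(1-\lambda)$. This proves
Theorem~\ref{thm:general}. \hfill$\square$

\section{Results}

\subsection{Gap of the long-range antiferromagnet}

For $J_{ij}=r^{-\alpha}$, the off-diagonal part $K^{\rm off}$ of \eqref{eq:K} has entries
\[
 f(r)=\frac{a}{a+r^\alpha}.
\]
We prove Theorem~\ref{thm:main} with two choices of $a$ and $\kappa$.

\emph{First bound:}
Take $a=1/(3\GMF(\alpha))$ and $\kappa=1/3$, so that
$\Gamma_0=\frac{3\sqrt6}{2}\GMF(\alpha)$. We need
\begin{equation}
 K^{\rm off}\succeq-a\,\GMF(\alpha)\,I .
 \label{eq:need}
\end{equation}
Let $\alpha\le2$. Then $s\mapsto s^\beta$ is a Bernstein function, so $f$ is completely
monotone in $s=r^2$. Hence $f(r)=\int e^{-tr^2}d\mu(t)$ with $\mu\ge0$ \cite{SSV}. The
difference $ar^{-\alpha}-f=ar^{-\alpha}f$ is a product of completely monotone functions
and is itself completely monotone. By uniqueness of Laplace transforms, $\mu\le a\nu$.
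Equations \eqref{eq:Et}--\eqref{eq:MFint} now give
\[
 K^{\rm off}=\int E_t\,d\mu\succeq-\Big(\int\ell\,d\mu\Big)I\succeq-a\,\GMF(\alpha)\,I .
\]
The case $\alpha>2$ is treated in Appendix 6.2.

\emph{Second bound:}
Let $0<\alpha<2$ and $R_{ij}=|{\bf r}_i-{\bf r}_j|^\alpha$. We use
\[
 r^\alpha=\frac{\beta}{\Gamma_{\rm E}(1-\beta)}\int_0^\infty(1-e^{-tr^2})\,t^{-\beta-1}dt .
\]
For a vector with $\one^Ty=0$, Eqs.~\eqref{eq:Et} and \eqref{eq:MFneg} give
$-y^TRy\ge\GMF(-\alpha)|y|^2$.

Fix $0<\rho<\GMF(-\alpha)$ and take $\kappa=1-\rho/a$. For fixed $\Lambda$ and
$a\to\infty$,
\[
 aK=a\,\one\one^T-R-\rho I+O(1/a).
\]
The matrix $-R-\rho I$ is positive definite on the orthogonal complement of $\one$. It
therefore becomes positive definite when a large multiple of $\one\one^T$ is added.
Hence $K\succeq0$ for large $a$, and Theorem~\ref{thm:general} applies with
$\Gamma_0=\sqrt{2\kappa}/\rho\le\sqrt2/\rho$. The choice of $a$ depends on $\Lambda$, but
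this bound does not. Letting $\rho\to\GMF(-\alpha)$ completes the proof of
Theorem~\ref{thm:main}. \hfill$\square$

\subsection{Consequences for the phase diagram}

\emph{Structure factor and susceptibility:}

\begin{corollary}
Let $\Gamma>\Gamma_*=\Gamma_*(\alpha)$. For every $\Lambda$ and all $h_i$, any real
function $F$ of the $\hat\sigma^z_i$ has ground state variance
\begin{equation}
 \operatorname{Var}F\le\frac{\Gamma}{4(\Gamma-\Gamma_*)}\sum_i\max_\sigma|\nabla_iF|^2 .
 \label{eq:Poincare}
\end{equation}
At $h_i=0$ the structure factor satisfies, for every ${\bf q}$,
\[
 S({\bf q})=\frac1N\sum_{i,j}\langle\hat\sigma^z_i\hat\sigma^z_j\rangle\,
 e^{i{\bf q}\cdot({\bf r}_i-{\bf r}_j)}\le\frac{\Gamma}{\Gamma-\Gamma_*}.
\]
In a field $h_i=hg_i$ with $|g_i|\le1$,
\[
 \Big|\frac1N\sum_ig_i\langle\hat\sigma^z_i\rangle\Big|
 \le\frac{\Gamma\,|h|}{(\Gamma-\Gamma_*)^2}.
\]
\end{corollary}

\begin{proof}
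Formula \eqref{eq:Dirichlet} holds for any $F$, and the variational principle gives
$\Delta\operatorname{Var}F\le\mathcal E(F)$. Since
$\sum_\sigma\psi(\sigma)\psi(\sigma^i)\le1$, we obtain \eqref{eq:Poincare}.

At zero field $\langle\hat\sigma_i^z\rangle=0$ by symmetry. Apply \eqref{eq:Poincare} to
the real and imaginary parts of $\sum_ie^{i{\bf q}\cdot{\bf r}_i}\sigma_i$ and add the
results to bound $S({\bf q})$.

For $F=\sum_ig_i\sigma_i$, perturbation theory at any $h$ gives
$0\le\partial_h\langle F\rangle\le2\operatorname{Var}F/\Delta\le N\Gamma/(\Gamma-\Gamma_*)^2$.
Integrate from $h=0$.
\end{proof}

Clock order and stripe order both require $S({\bf q})$ to grow like $N$ at some
wavevector, so both are excluded. The last inequality shows that a small symmetry
breaking field cannot induce them either, even if $N\to\infty$ is taken first. Since
the gap stays open for all larger $\Gamma$, the ground state is adiabatically connected
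to the fully $x$-polarized product state.

\emph{Values of the bound:}
Table~\ref{tab} evaluates \eqref{eq:MF} and \eqref{eq:line}. The line $\Gamma_*$ stays
finite through $\alpha=2$, where the interaction sum diverges. Where QMC estimates of
the transition exist, they lie well below $\Gamma_*$.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
 $\alpha$ & $0^+$ & $1$ & $2$ & $3$ & $\infty$\\ \hline
 $\sum_j|J_{ij}|$ on the infinite lattice & $\infty$ & $\infty$ & $\infty$ & $11.03$ & $6$\\
 $\GMF$ & $1$ & $1.54$ & $1.99$ & $2.33$ & $3$\\
 $\Gamma_*$ (rounded up) & $1.42$ & $3.22$ & $7.33$ & $8.57$ & $11.03$\\
 QMC estimate of $\Gamma_c$ \cite{Humeniuk,Isakov} & -- & -- & $0.8$ & $1.05$ & $1.65$
\end{tabular}
\caption{The polarized phase is proved for $\Gamma>\Gamma_*$.}
\label{tab}
\end{table}

\emph{Sharpness of the gap bound:}
Any bound $\Delta\ge2(\Gamma-\Gamma')$ that holds for all $\Lambda$ at large $\Gamma$
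must have $\Gamma'\ge\GMF(\alpha)/2$. To see this, fix $\Lambda$ and set $h_i=0$. First
order perturbation theory gives $\Delta=2\Gamma+\lambda_{\min}(J_\Lambda)+O(1/\Gamma)$.
The function $\tilde J$ is integrable over the Brillouin zone and continuous at
${\bf Q}$. Approximating a narrow continuous bump at ${\bf Q}$ uniformly by
trigonometric polynomials shows that
$\inf_\Lambda\lambda_{\min}(J_\Lambda)=-\GMF(\alpha)$.

The slope $2$ in Theorem~\ref{thm:main} is thus exact. The intercept of the linear bound
is optimal within a factor $3\sqrt6$ for every $\alpha$.

\emph{Distorted crystals:}
Real ion crystals are not perfect lattices. The result persists for them with a
different constant.

\begin{corollary}
There is an absolute constant $C_0$ such that $\Delta\ge2(\Gamma-C_0)$ for every
$\alpha>0$, all $h_i$, and every finite set of points in $\mathbb R^3$ with mutual
distances at least $1$.
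\end{corollary}

\begin{proof}
We have $E_t\succeq-Ce^{-t}I$ with an absolute constant $C$. For $t\le1$ this holds
because Gaussians are positive definite. For $t\ge1$ the row sums of $E_t$ are at most
$e^{-t}\sum_je^{1-|{\bf r}_i-{\bf r}_j|^2}$, and the last sum is bounded by the
separation of the points.

For $\alpha\le2$ it follows that $K^{\rm off}\succeq-Cf(1)I\succeq-CaI$. For $\alpha>2$,
use the splitting $f=g+(f-g)$ of Appendix 6.2. The first part is bounded below in the
same way. By \eqref{eq:rem}, the second has row sums at most $C'a^2$, since $r^{-4}$ is
summable over separated sets in $\mathbb R^3$. Choose $a$ with $Ca+C'a^2=1/3$ and apply
Theorem~\ref{thm:general} with $\kappa=1/3$.
\end{proof}

\section{Conclusion}

The long-range Ising AFM on the triangular lattice has a gapped polarized phase for
every $\alpha>0$. This phase contains the region above the explicit line
\eqref{eq:line}, for any size and shape of the crystal. For $\alpha\le2$ the statement
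is outside the scope of the existing stability theorems, because the couplings are not
summable. Theorem~\ref{thm:general} also applies directly to a measured coupling matrix.
One diagonalization of an $N\times N$ matrix then gives a lower bound on the gap of the
$2^N$-dimensional problem.

We have not determined the order below $\Gamma_*$, and our bound does not sharpen the
numerical estimates of $\Gamma_c$. It remains open whether the critical field of the
infinite lattice tends to zero as $\alpha\to0$, as drawn in Ref.~\cite{Humeniuk}. The
extension to positive temperature is open as well.

\section{Appendix}

\subsection{Equation of motion}

Let $V(\sigma)$ be the diagonal part of $\hat H$. Then
$\partial_\tau\ln\psi=\Gamma\sum_ip_i-V$. Let $j\ne l$ and $\sigma_j=\sigma_l$. We have
$V(\sigma^{jl})-V(\sigma^j)-V(\sigma^l)+V(\sigma)=4J_{jl}$, and so
\[
 \partial_\tau m_{jl}=-4J_{jl}m_{jl}+\Gamma\sum_iX_i,\qquad
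 X_i=m_{jl}\big[p_i(\sigma^{jl})-p_i(\sigma^j)-p_i(\sigma^l)+p_i\big].
\]
For $i\ne j,l$ the definitions give $p_i(\sigma^j)=p_im_{ij}$ and
\[
 m_{jl}\,p_i(\sigma^{jl})
 =\frac{\psi(\sigma)\psi(\sigma^{ijl})}{\psi(\sigma^j)\psi(\sigma^l)}
 =p_i\,m_{ij}m_{il}\,m_{jl}(\sigma^i).
\]
Therefore
\begin{align}
 X_i&=p_i\big[m_{ij}m_{il}\,m_{jl}(\sigma^i)-m_{jl}(m_{ij}+m_{il}-1)\big]\label{eq:X}\\
 &=p_i\big[-m_{ij}m_{il}\,b_{jl}(\sigma^i)+b_{ij}b_{il}+b_{jl}(1-b_{ij}-b_{il})\big].\notag
\end{align}
For $i=j$ the four ratios in $X_j$ are $1/(p_jm_{jl})$, $1/p_j$, $p_jm_{jl}$ and $p_j$.
Hence
\[
 X_j=\frac{b_{jl}}{p_j}-p_jm_{jl}(m_{jl}-1).
\]
Because $m_{jj}=0$, this is the right side of \eqref{eq:X} plus $b_{jl}/p_j$. The case
$i=l$ is symmetric. Multiplying by $-c_{jl}$ and using \eqref{eq:cid} gives
\eqref{eq:flow} for $j\ne l$.

For $j=l$ the left side of \eqref{eq:flow} vanishes, since $M_{jj}=c_0$. On the right,
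the first term vanishes, each bracket equals $c_0[m_{ij}^2-(1-b_{ij})^2]=0$, and the last
two terms cancel.

\subsection{The lower bound on $K$ for $\alpha>2$}

Here $\beta>1$. By \eqref{eq:MFbounds}, $\GMF\ge7/4$, so $a=1/(3\GMF)<1/5$. Define
$\varepsilon>0$ by $(1+\varepsilon)^\beta=1+a$, and put
\[
 g(r)=\frac{a}{(r^2+\varepsilon)^{\beta}},\qquad
 D(r)=ar^{-\alpha}-g(r)=\int e^{-tr^2}d\eta(t),
\]
where $d\eta=a(1-e^{-\varepsilon t})\,d\nu\ge0$. The function $g$ is a mixture of Gaussians
with weight $ae^{-\varepsilon t}d\nu$. By \eqref{eq:Et}, its off-diagonal matrix is bounded
below by $-(a\GMF-\int\ell\,d\eta)\,I$.

We have $f(1)=g(1)$. Since $(s+\varepsilon)^\beta-s^\beta$ increases with $s$, also
$f\ge g$ for $r\ge1$. Bernoulli's inequality gives $\beta\varepsilon\le a$ and
$1-(1+\varepsilon/r^2)^{-\beta}\le\beta\varepsilon/r^2$. Hence, for any $a>0$,
\begin{equation}
 0\le f(r)-g(r)\le D(r)\le a^2r^{-\alpha-2}\le a^2r^{-4}\qquad(r\ge1).
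 \label{eq:rem}
\end{equation}
The six nearest neighbours do not contribute to $f-g$. The norm of its matrix is
therefore at most
\[
 a^2\Big(\sum_{{\bf r}\ne0}r^{-4}-6\Big)=a^2\big(6\zeta(2)L_{-3}(2)-6\big)<1.72\,a^2,
\]
where $L_{-3}(2)=0.7813\ldots$. On the other hand, \eqref{eq:ell} gives
$\ell\ge3e^{-t}-3e^{-2t}$, and $D(1)=a^2/(1+a)$. Thus
\[
 \int\ell\,d\eta\ge3\big[D(1)-D(\sqrt2)\big]
 \ge3a^2\Big(\frac1{1+a}-\frac14\Big)\ge1.75\,a^2 .
\]
This exceeds the norm of the remainder, which proves \eqref{eq:need}.

\end{document}
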